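\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\logplus}{\log^+}
\DeclareMathOperator{\card}{card}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Refinement patterns and spline projections]{Refinement patterns and almost everywhere convergence of tensor product spline projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orthogonal projections onto tensor product splines on $[0,1]^d$ converge almost everywhere on $L(\logplus L)^{d-1}$ for arbitrary partitions, and on $L_1$ for nested ones. We first attach to every family of partitions a function $w$, which depends only on its pattern of refinements, and prove convergence on $Lw(\log L)$ for all spline orders. Both known results are special cases.

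We then characterize the patterns for which $L(\logplus L)^{d-1}$ is optimal, and show that every other pattern saves a positive power of the logarithm. We also characterize the patterns that guarantee convergence on $L_1$. For quasi-uniform partitions we obtain the same criteria for each individual sequence. Finally, we give a sequence of dyadic partitions of $[0,1]^3$ whose optimal class is exactly $L(\logplus L)^{\log_36}$.
\end{abstract}

\maketitle

\section{Introduction and Main results}

Least squares approximation by tensor product splines is a standard way to fit a function of several variables, partly because the knots can be chosen separately in each direction. This paper studies how these choices affect pointwise convergence.

Fix spline orders ${\bf k}=(k_1,\dots,k_d)$ and let $P_{\bD}$ be the orthogonal projection onto the splines with knots $\bD=(\Delta_1,\dots,\Delta_d)$. For $d=1$, Passenbrunner and Shadrin \cite{PS} deduced from Shadrin's theorem \cite{Sh} that $P_\Delta f\to f$ almost everywhere (a.e.) for all $f\in L_1$ as the mesh width tends to zero. Passenbrunner and Prochno \cite{PP} proved this in dimension $d$ for $f\in L(\logplus L)^{d-1}$. Their main theorem says that in every larger Orlicz class some sequence of partitions produces divergence on a set of positive measure. G\'at and Karagulyan \cite{GK} proved divergence theorems for general tensor products of operator sequences whose $d$ indices run independently. It is asked in \cite{PP} whether additional structure of the partitions allows a larger class, and Passenbrunner \cite{P} showed that nested partitions give convergence on all of $L_1$. We study this question for arbitrary refinement relations.

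Let $\cD$ be a non-empty family of partitions. Write $\bD\preceq_\mu\bD'$ if every knot of $\Delta_\mu$ is a knot of $\Delta'_\mu$, multiplicities being ignored. A \emph{grading of height} $N$ is a map $v:\cD\to\{1,\dots,N\}^d$ such that, for all $\mu$,
\[
\bD\preceq_\mu\bD'\quad\Longrightarrow\quad v_\mu(\bD)\le v_\mu(\bD').
\]
The \emph{width} $w(N)$ is the largest cardinality of an antichain, for the coordinatewise order, in the range of a grading of height $N$. The \emph{level width} $\ell(N)$ is defined in the same way, using only sets of vectors with a common coordinate sum. For real $s\ge1$ put $w(s)=w(\lfloor s\rfloor)$ and $\ell(s)=\ell(\lfloor s\rfloor)$. We write $L\psi(\log L)$ for the class of $f$ such that $|f|\psi(1+\logplus|f|)$ is integrable. For $\psi(s)=s^\alpha$ this is $L(\logplus L)^\alpha$.

\begin{thm}\label{thm:ae}
Let $\cD$ have width $w$ and put $\Phi(t)=t\,w(1+\logplus t)$. There is a constant $C$, depending only on $d$ and $\bf k$, such that
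\[
\Big|\Big\{\sup_{\bD\in\cD}|P_{\bD}f|>\lambda\Big\}\Big|\le C\int_{[0,1]^d}\Phi\Big(\frac{|f|}{\lambda}\Big),\qquad f\in L_1,\ \lambda>0.
\]
If $f\in Lw(\log L)$, then $P_{\bD}f\to f$ a.e.\ as $|\bD|\to0$ within $\cD$.
\end{thm}

We always have $w(N)\le N^{d-1}$, and $w\equiv1$ for nested partitions. This recovers the convergence results quoted above. Further cases are given in Corollary \ref{cor:examples}.

From now on all sequences of partitions satisfy $|\bD_n|\to0$, and $\sigma$ denotes a non-negative function on $[0,\infty)$ with $\liminf_{t\to\infty}\sigma(t)=0$. We say that $(\bD_n)$ \emph{fails on} $\sigma(L)L\psi(\log L)$ if there is a non-negative $\varphi\in L_1$ such that $\sigma(\varphi)\varphi\,\psi(1+\logplus\varphi)$ is integrable and
\begin{equation}\label{eq:div}
\limsup_{n\to\infty}|P_{\bD_n}\varphi|=\infty\quad\text{a.e.}
\end{equation}
A sequence $(\bD'_n)$ is \emph{subordinate} to $(\bD_n)$ if it keeps all refinement relations, that is, if $\bD_m\preceq_\mu\bD_n$ implies $\bD'_m\preceq_\mu\bD'_n$. Its width is then at most that of $(\bD_n)$. We identify $a\in\bN^d$ with the \emph{dyadic} partition that has $2^{a_\mu}$ equal intervals and simple interior knots in direction $\mu$.

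\begin{thm}\label{thm:div}
Let $(\bD_n)$ have unbounded level width $\ell$. For every $\sigma$, some dyadic sequence subordinate to $(\bD_n)$ fails on $\sigma(L)L\ell(\log L)$.
\end{thm}

Our main result decides when the optimality theorem of \cite{PP} remains true, and when the conclusion of \cite{P} does. Call $\cD$ \emph{full} if for every $M$ there is a grading of height $2M+1$ whose range contains
\[
Y_M=\big\{b\in\{1,\dots,2M+1\}^d:\ b_1+\dots+b_d=d(M+1)\big\}.
\]
Call $(\bD_n)$ \emph{quasi-uniform with levels} $a(n)\in\bN^d$ if, for some $\kappa\ge1$ and all $n,\mu$, consecutive distinct knots of $\bD_n$ in direction $\mu$ have distance between $\kappa^{-1}2^{-a_\mu(n)}$ and $\kappa2^{-a_\mu(n)}$.

\begin{thm}\label{thm:main}
Let $d\ge2$ and let $(\bD_n)$ be a sequence of partitions.
\begin{enumerate}
\item If $(\bD_n)$ is full, then for every $\sigma$ some subordinate dyadic sequence fails on $\sigma(L)L(\logplus L)^{d-1}$. Otherwise there is $\varepsilon\in(0,1]$ such that $P_{\bD'_n}f\to f$ a.e.\ for all subordinate sequences and all $f\in L(\logplus L)^{d-1-\varepsilon}$.
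\item If $w$ is unbounded, then for every $\sigma$ some subordinate dyadic sequence fails on $\sigma(L)L\logplus L$. Otherwise $P_{\bD'_n}f\to f$ a.e.\ for all subordinate sequences and all $f\in L_1$.
\item Let $(\bD_n)$ be quasi-uniform, and let fullness and width refer to its set of levels. Then {\rm(i)} and {\rm(ii)} hold with $(\bD_n)$ itself in place of the subordinate sequences.
\end{enumerate}
\end{thm}

A sequence without refinement relations is full, so (i) contains the main theorem of \cite{PP}, now with divergence a.e.\ and with simple equidistant knots. For $d=2$, part (ii) leaves only the classes $L_1$ and $L\logplus L$, as in Stokolos' alternative for translation invariant bases of rectangles \cite{St}. In higher dimensions the optimal exponent need not be an integer.

\begin{thm}\label{thm:irr}
Let $\alpha=\log_36$. There is a sequence $(\bD_n)$ of dyadic partitions of $[0,1]^3$ such that $P_{\bD_n}f\to f$ a.e.\ for all $f\in L(\logplus L)^\alpha$, and which fails on $\sigma(L)L(\logplus L)^\alpha$ for every $\sigma$.
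\end{thm}

For a general pattern with $d\ge3$, our results locate the optimal class only to within one logarithm; see Section \ref{sec:final}.

The closest work on maximal functions is Martikainen's proof \cite{M} of Zygmund's conjecture, which builds on work of Rey \cite{R}. According to its abstract, the revised version of \cite{M} contains a general principle that reduces endpoint estimates to counting problems given by containment relations. Proposition \ref{prop:cover} below is a statement of this kind. We claim no priority for it, and we prove it in the non-dyadic form that we need. We pass from it to splines by deleting knots at random. Our counterexamples are built from prescribed binary digits, in the spirit of Stokolos' constructions, and the use of Remez' inequality comes from \cite{PP}.

Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:ae} and \ref{thm:div} are proved in Sections \ref{sec:ae} and \ref{sec:opt}, and Theorems \ref{thm:main} and \ref{thm:irr} in Section \ref{sec:width}. Section \ref{sec:final} contains an application to differentiation bases and an open problem.

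\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{General notation}
We let $\bN=\{1,2,\dots\}$ and write $|E|$ for outer Lebesgue measure. Rectangles $R=R_1\times\dots\times R_d$ are parallel to the axes, and $f_R$ is the average of $f$ over $R$. Constants $c,C>0$ may change from line to line.

The strong maximal operator ${\rm M_S}$, formed with closed rectangles, is bounded on $L_2$. Hence
\begin{equation}\label{eq:halo}
|\{{\rm M_S}\chi_E\ge\varepsilon\}|\le C_d\,\varepsilon^{-2}|E|
\end{equation}
for measurable $E$. Almost every $x\in E$ is a point of strong density, which means that $|E\cap R|/|R|\to1$ as the diameter of $R\ni x$ tends to zero. For both facts see \cite{JMZ}. We also use that a finite family of open intervals has a subfamily with the same union which covers no point more than twice.

\subsection{Tensor product splines}
Knot sequences are as in \cite[Section 2.3]{PP}: the endpoints of $\Delta_\mu$ have multiplicity $k_\mu$, and interior knots have multiplicity at most $k_\mu$. The distinct knots divide $[0,1]^d$ into \emph{cells} $I_{\bf i}$, numbered consecutively in each direction, and $|\bD|$ is the longest side of a cell. On a cell boundary a spline takes its value from one of the adjacent cells. The tensor product B-splines are non-negative, sum to one, and are supported on at most $k_\mu$ consecutive intervals in direction $\mu$.

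Let $I_{\bf ij}$ be the smallest rectangle containing $I_{\bf i}$ and $I_{\bf j}$. By \cite[Lemma 2.1]{PS} and the product structure, the kernel of $P_{\bD}$ satisfies
\begin{equation}\label{eq:kernel}
|K_{\bD}(x,y)|\le C\gamma^{|{\bf i}-{\bf j}|_1}|I_{\bf ij}|^{-1},\qquad x\in I_{\bf i},\ y\in I_{\bf j},
\end{equation}
where $C$ and $\gamma\in(0,1)$ depend only on $d$ and $\bf k$. (Omitting degenerate intervals from the numbering only weakens that estimate.) For continuous $g$ we have $P_{\bD}g\to g$ uniformly as $|\bD|\to0$ \cite[Proposition 3.2]{PP}. Finally, by Remez' inequality \cite[Theorem 2.1]{PP}, a polynomial of degree $m$ that is bounded by $\lambda$ on half the measure of a rectangle is bounded by $(8d)^m\lambda$ on the whole rectangle.

\subsection{Gradings}
A grading of a subfamily $\cD'\subset\cD$ extends to $\cD$ by
\[
v_\mu(\bD)=\max\big(\{1\}\cup\{v_\mu(\bD'):\bD'\in\cD',\ \bD'\preceq_\mu\bD\}\big).
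\]
Composing the coordinates of a grading with non-decreasing maps into $\{1,\dots,N\}$ gives a grading of height $N$. Splitting $\{1,\dots,2N\}^d$ into $2^d$ cubes therefore shows that $w(2N)\le2^dw(N)$ and $\ell(2N)\le2^d\ell(N)$. Both functions are non-decreasing, so
\begin{equation}\label{eq:Phi}
t\le\Phi(t),\qquad \Phi(2t)\le C_d\Phi(t),\qquad \Phi(\rho t)\le\rho\,\Phi(t)\quad(0\le\rho\le1).
\end{equation}
An antichain meets each line parallel to an axis at most once, and there are at most $dN$ coordinate sums. Hence
\begin{equation}\label{eq:wl}
\ell(N)\le w(N)\le\min\{N^{d-1},\,dN\ell(N)\}.
\end{equation}

\section{Almost everywhere convergence}\label{sec:ae}

An \emph{$s$-block} of $\bD$ is an open rectangle $R$ such that, for each $\mu$, the endpoints of $R_\mu$ are knots of $\Delta_\mu$ and $R_\mu$ contains fewer than $s$ distinct knots of $\Delta_\mu$. Theorem \ref{thm:ae} rests on the following estimate, whose proof we postpone.

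\begin{prop}\label{prop:blocks}
Let $f\ge0$ be integrable and $s\in\bN$. The union of all $s$-blocks $R$ of members of $\cD$ with $f_R>1$ has measure at most $C_ds^{2d}\int\Phi(f)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
The interior of $I_{\bf ij}$ is an $s$-block for $s=|{\bf i}-{\bf j}|_\infty+1$, and for fixed $\bf i$ at most $(2s)^d$ indices $\bf j$ give this value of $s$. By \eqref{eq:kernel},
\begin{equation}\label{eq:point}
|P_{\bD}f(x)|\le C\sum_{s\ge1}s^d\gamma^s\max\big\{|f|_R: R\text{ an $s$-block of }\bD,\ x\in\overline R\big\}.
\end{equation}
So if $|P_{\bD}f(x)|>\lambda$, then for some $s$ the point $x$ lies in the closure of an $s$-block with $|f|_R>c\lambda\gamma^{-s/2}$. Let $\Omega$ be the union of all such blocks, over all $s$ and all $\bD\in\cD$. Proposition \ref{prop:blocks} and \eqref{eq:Phi} give
\[
|\Omega|\le C\sum_{s\ge1}s^{2d}\gamma^{s/2}\int\Phi(|f|/\lambda).
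\]
Since ${\rm M_S}\chi_\Omega(x)=1$, the maximal inequality follows from \eqref{eq:halo}.

Now let $f\in Lw(\log L)$. For continuous $g$, uniform convergence and the inequalities just proved yield
\[
\Big|\Big\{\limsup_{|\bD|\to0,\ \bD\in\cD}|P_{\bD}f-f|>2\lambda\Big\}\Big|\le C\int\Phi(|f-g|/\lambda).
\]
By \eqref{eq:Phi}, the right-hand side can be made arbitrarily small: truncate $f$, and approximate the truncation in $L_1$ by uniformly bounded continuous functions.
\end{proof}

\begin{cor}\label{cor:qu}
If $(\bD_n)$ is quasi-uniform and its set of levels has width $w$, then $P_{\bD_n}f\to f$ a.e.\ for all $f\in Lw(\log L)$.
\end{cor}

\begin{proof}
An $s$-block of $\bD_n$ lies in a $\lceil\kappa+2\rceil s$-block of $a(n)$ whose measure is at most $(1+2\kappa)^d$ times as large. Use these blocks in \eqref{eq:point} and argue as before.
\end{proof}

\begin{cor}\label{cor:examples}
Convergence a.e.\ within $\cD$ holds on the following classes.
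\begin{enumerate}
\item On $L(\logplus L)^{r-1}$, if the directions split into $r$ groups such that, for each group with more than one element, of any two members of $\cD$ one refines the other in all directions of that group.
\item On $L(\logplus L)^{d-2}$, if $d\ge2$ and the relations $\preceq_1,\dots,\preceq_{d-1}$ are total and together imply $\preceq_d$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), the restrictions of the vectors $v(\bD)$ to one group form a chain. Summing the coordinates in each group therefore maps an antichain injectively to an antichain in $\{1,\dots,dN\}^r$, so $w(N)\le(dN)^{r-1}$. In (ii), two vectors $v(\bD)$ whose first $d-1$ coordinates differ by a multiple of $(1,\dots,1)$ are comparable. Hence $w(N)\le(d-1)N^{d-2}$.
\end{proof}

Part (ii) is the analogue, for arbitrary knots and orders, of Zygmund's conjecture as proved in \cite{M}.

We turn to Proposition \ref{prop:blocks}. For $y\in R$ define the directional average
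\[
f_{R,\mu}(y)=\frac1{|R_\mu|}\int_{R_\mu}f(y_1,\dots,y_{\mu-1},t,y_{\mu+1},\dots,y_d)\,{\rm d}t.
\]

\begin{lem}\label{lem:key}
Let $f\ge0$ be integrable on a rectangle $R\subset\bR^d$, and let $\delta,T>0$. Let $\mathcal Q$ be a finite family of open rectangles in $R$ whose union $U$ satisfies $|U|\le\delta^d|R|$. Let $G$ be the set of $y$ such that some $Q\in\mathcal Q$ contains $y$ and satisfies $f_{Q,\mu}(y)\le Tf_{R,\mu}(y)$ for all $\mu$. Then
\[
\int_Gf\le4^dT\delta\int_Rf.
\]
\end{lem}

\begin{proof}
For $d=1$, the set $G$ is a union of intervals $Q\in\mathcal Q$ with $f_Q\le Tf_R$. A subfamily with overlap at most two gives $\int_Gf\le2T|U|f_R\le2T\delta\int_Rf$.

Let $d\ge2$ and assume the lemma in dimension $d-1$. Write $R=R'\times R_d$ and $Q=Q'\times Q_d$, and let $U_t\subset R'$ be the section of $U$ at $y_d=t$. The set
\[
H=\{t\in R_d:|U_t|>\delta^{d-1}|R'|\}
\]
has measure at most $\delta|R_d|$. Applying the case $d=1$ on each line in direction $d$, we see that the rectangles with $Q_d\subset H$ contribute at most $2T\delta\int_Rf$ to $\int_Gf$.

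For each remaining $Q$ choose $t_Q\in Q_d\setminus H$. Fix $t$ and consider the remaining $Q$ with $t\in Q_d$. Among their points $t_Q$, let $t^-$ be the largest one with $t_Q\le t$ and $t^+$ the smallest one with $t_Q>t$, omitting either if it does not exist. Each of these intervals $Q_d$ contains $t^-$ or $t^+$. The corresponding rectangles $Q'$ thus lie in $U_{t^-}\cup U_{t^+}$, which has measure at most $(2\delta)^{d-1}|R'|$. Apply the induction hypothesis to $f(\cdot,t)$ and integrate in $t$. The remaining rectangles contribute at most $2\cdot4^{d-1}T\delta\int_Rf$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:cover}
Let $f\ge0$ be integrable and let $\mathcal R$ be a finite family of open rectangles in $[0,1]^d$ with $f_R>1$. Suppose that each $R\in\mathcal R$ has a label $\bD(R)\in\cD$, and that for all $R,S\in\mathcal R$ and all $\mu$,
\begin{equation}\label{eq:label}
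R\cap S\ne\emptyset,\quad\bD(R)\preceq_\mu\bD(S)\quad\Longrightarrow\quad S_\mu\subset R_\mu.
\end{equation}
Then $|\bigcup\mathcal R|\le C_d\int\Phi(f)$.
\end{prop}

\begin{proof}
Put $\eta=1/(8d)$, $T=2e/\eta$ and $\delta=4^{-d-1}/T$.

\smallskip\noindent\textbf{Step 1: Selection.}
We use the selection of C\'ordoba and Fefferman \cite{CF}, in the variational form given in \cite{R}. Choose $\mathcal S\subset\mathcal R$ maximizing $|\bigcup\mathcal S|-(1-\delta^d)\sum_{R\in\mathcal S}|R|$. Removing a rectangle does not increase this quantity, so
\begin{equation}\label{eq:sparse}
\Big|R\cap\bigcup(\mathcal S\setminus\{R\})\Big|\le\delta^d|R|,\qquad R\in\mathcal S.
\end{equation}
Adding one does not increase it either, so $|R\cap\bigcup\mathcal S|\ge\delta^d|R|$ for all $R\in\mathcal R$. By \eqref{eq:halo} it suffices to estimate $\sum_{R\in\mathcal S}|R|$.

\smallskip\noindent\textbf{Step 2: Good points.}
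For $y\in R\in\mathcal S$ put
\[
m_{R,\mu}(y)=\min\big(\{f(y)\}\cup\{f_{S,\mu}(y):y\in S\in\mathcal S,\ S_\mu\subset R_\mu\}\big).
\]
Let $R^{\rm g}$ be the set of $y\in R$ with the following properties:
\begin{itemize}
\item[(a)] $f_{R,\mu}(y)\ge\eta$ for all $\mu$;
\item[(b)] $m_{R,\mu}(y)\ge\eta f_{R,\mu}(y)$ for all $\mu$;
\item[(c)] no $S\in\mathcal S\setminus\{R\}$ contains $y$ and satisfies $f_{R\cap S,\mu}(y)\le Tf_{R,\mu}(y)$ for all $\mu$.
\end{itemize}
Fix $\mu$, and note that $f_{R,\mu}$ is constant on lines in direction $\mu$. The integral of $f$ over the set where (a) fails for $\mu$ is at most $\eta|R|\le\eta\int_Rf$. On each line, the set where (b) fails for $\mu$ is covered by $\{f<\eta f_{R,\mu}\}$ and by finitely many subintervals of $R_\mu$ with average below $\eta f_{R,\mu}$. We may assume that these intervals have overlap at most two, so this set contributes at most $3\eta\int_Rf$. By \eqref{eq:sparse} and Lemma \ref{lem:key}, the set where (c) fails contributes at most $\frac14\int_Rf$. Since $4d\eta=\frac12$, we obtain
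\begin{equation}\label{eq:good}
|R|\le\int_Rf\le4\int_{R^{\rm g}}f.
\end{equation}

\smallskip\noindent\textbf{Step 3: Counting.}
Fix $y$ with $f(y)<\infty$. Divide the rectangles $R\in\mathcal S$ with $y\in R^{\rm g}$ into $2^d$ classes, recording for each $\mu$ whether $y_\mu$ lies to the left of the midpoint of $R_\mu$. If $R$ and $S$ are in the same class, then $R_\mu\cap S_\mu$ contains at least half of one of the intervals $R_\mu,S_\mu$. Hence
\begin{equation}\label{eq:half}
f_{R\cap S,\mu}(y)\le2\max\{f_{R,\mu}(y),f_{S,\mu}(y)\}.
\end{equation}
By \eqref{eq:label}, the rectangles of one class have distinct labels. Define
\[
v_\mu(\bD(R))=1+\big\lfloor\log\big(m_{R,\mu}(y)/\eta^2\big)\big\rfloor.
\]
We have $\eta^2\le m_{R,\mu}(y)\le f(y)$, and $S_\mu\subset R_\mu$ implies $m_{R,\mu}(y)\le m_{S,\mu}(y)$. By \eqref{eq:label}, $v$ is a grading of these labels, of height at most $1+\logplus(f(y)/\eta^2)$.

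Suppose that $R\ne S$ are in the class and $v(\bD(S))\le v(\bD(R))$. Then, for all $\mu$,
\[
f_{S,\mu}(y)\le\eta^{-1}m_{S,\mu}(y)\le e\eta^{-1}m_{R,\mu}(y)\le e\eta^{-1}f_{R,\mu}(y).
\]
Together with \eqref{eq:half}, this contradicts (c). So $v$ maps the labels of the class injectively onto an antichain. Summing \eqref{eq:good}, we conclude that
\[
\sum_{R\in\mathcal S}|R|\le2^{d+2}\int f\cdot w\big(1+\logplus(f/\eta^2)\big)\le C_d\int\Phi(f).\qedhere
\]
\end{proof}

Blocks need not satisfy \eqref{eq:label}. We restore this property by deleting knots at random.

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
Since blocks are open, it suffices to consider a finite family $\mathcal R$ of $s$-blocks with $f_R>1$. Label each $R$ by one partition $\bD(R)\in\cD$ of which it is an $s$-block. For each $\mu$, consider the finitely many points that are knots of some label in direction $\mu$. Keep each of them with probability $p=1/(s+1)$, independently for all points and directions. Say that $R$ \emph{survives} if, for every $\mu$, both endpoints of $R_\mu$ are kept and no knot of $\Delta_\mu(R)$ inside $R_\mu$ is kept. This has probability at least
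\[
\big(p^2(1-p)^s\big)^d\ge\big(e(s+1)^2\big)^{-d}.
\]
Suppose that $R$ and $S$ survive and $\bD(R)\preceq_\mu\bD(S)$. The endpoints of $R_\mu$ are then kept knots of $\Delta_\mu(S)$, so they do not lie in $S_\mu$. If $R$ and $S$ meet, it follows that $S_\mu\subset R_\mu$. By Proposition \ref{prop:cover}, the surviving rectangles always cover a set of measure at most $C_d\int\Phi(f)$. The expected measure of this set is at least $(e(s+1)^2)^{-d}|\bigcup\mathcal R|$, which proves the claim.
\end{proof}

\section{Optimality of the result}\label{sec:opt}

For $a\in\bN^d$, let $E_a$ be the operator that averages over the cells of the dyadic partition $a$. A finite set $A\subset\bN^d$ is called \emph{$N$-flat} if there are sets $C_1,\dots,C_d\subset\bN$, each with at most $N$ elements, such that the vectors $u(a)$ defined by
\[
u_\mu(a)=\card\big[C_\mu\cap[1,a_\mu]\big],\qquad a\in A,
\]
are distinct and have the same coordinate sum. All our counterexamples come from the following proposition.

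\begin{prop}\label{prop:flat}
Let $(\bD_n)$ be quasi-uniform, and let $\Psi$ be a non-negative function on $[0,\infty)$ with $\Psi(0)=0$. Suppose that for every $j\in\bN$ there are $N_j\in\bN$, a number $t_j\ge j2^{dN_j}$ and an $N_j$-flat set $A_j$ of levels with
\begin{equation}\label{eq:large}
\card[A_j]\ge j^4\big(1+\Psi(t_j)/t_j\big).
\end{equation}
Then \eqref{eq:div} holds for some non-negative $\varphi\in L_1$ with $\Psi(\varphi)\in L_1$.
\end{prop}

We need two lemmas. The first takes the place of Bohr's construction in \cite{PP}.

\begin{lem}\label{lem:digits}
Let $A\neq\emptyset$ be $N$-flat, $j\in\bN$ and $t\ge j2^{dN}$. There is a measurable set $F\subset[0,1]^d$ with
\[
t|F|\le\frac{2^{d+1}j^2}{\card[A]},\qquad\Big|\Big\{\max_{a\in A}E_a(t\chi_F)<j\Big\}\Big|\le e^{-j}.
\]
\end{lem}

\begin{proof}
Let $h$ be the common coordinate sum of the vectors $u(a)$, and let $m=\sum_\mu\card[C_\mu]\le dN$. Let $\omega(x)\in\{0,1\}^m$ consist of $d$ strings, the $\mu$-th of which lists in order the binary digits of $x_\mu$ at the positions in $C_\mu$. For $z\in\{0,1\}^m$, let $Q_a(z)$ be the set of $x$ such that, for every $\mu$, the $\mu$-th strings of $\omega(x)$ and $z$ agree in their first $u_\mu(a)$ places. Then
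\[
E_a\chi_{\{\omega=z\}}=2^{h-m}\quad\text{a.e.\ on }Q_a(z).
\]
Fix $x$ and choose $z$ uniformly at random. Consider the event that, for every $\mu$, the longest common initial segment of the two $\mu$-th strings has length exactly $u_\mu(a)$. It has probability at least $2^{-h-d}$, and these events are disjoint for different $a$. So $x\in\bigcup_aQ_a(z)$ with probability at least $p=2^{-h-d}\card[A]$.

Take $\lceil j/p\rceil\le2j/p$ independent samples. By Fubini's theorem there is a set $Z$ of at most $2j/p$ points such that the sets $Q_a(z)$, $a\in A$, $z\in Z$, cover the cube up to measure $e^{-j}$. Put $F_0=\{\omega\in Z\}$ and $\rho=j2^{m-h}/t\le1$. Choose a dyadic partition that refines all $a\in A$ and on whose cells $\omega$ is a.e.\ constant. Let $F\subset F_0$ occupy the fraction $\rho$ of each of its cells in $F_0$. Then $E_a(t\chi_F)=t\rho E_a\chi_{F_0}\ge j$ a.e.\ on $Q_a(z)$ for $z\in Z$, and
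\[
t|F|\le j2^{m-h}\cdot2^{-m}\cdot\frac{2j}p=\frac{2^{d+1}j^2}{\card[A]}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:remez}
Let $(\bD_n)$ be quasi-uniform with levels $a(n)$, and let $\varphi\ge0$ be integrable. Then $\sup_nE_{a(n)}\varphi<\infty$ a.e.\ on the set where $\sup_n|P_{\bD_n}\varphi|<\infty$.
\end{lem}

\begin{proof}
Let $\lambda\in\bN$ and let $x$ be a point of strong density of the set $B=\{\sup_n|P_{\bD_n}\varphi|\le\lambda\}$. Let $I$ be the cell of $a(n)$ containing $x$. Let $g$ be the sum of the B-splines of $\bD_n$ whose supports meet the interior of $I$, and let $I^*$ be the union of these supports. Then $\chi_I\le g\le\chi_{I^*}$ a.e. The rectangle $I^*$ consists of at most $C$ cells of $\bD_n$, each of measure between $|I|/C$ and $C|I|$, where $C$ does not depend on $n$. For large $n$, the set $B$ therefore fills at least half of each of these cells. Remez' inequality gives $|P_{\bD_n}\varphi|\le C\lambda$ a.e.\ on $I^*$. Since $g$ is a spline,
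\[
\int_I\varphi\le\int\varphi g=\int(P_{\bD_n}\varphi)g\le C\lambda|I|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Let $F_j$ be given by Lemma \ref{lem:digits} for $A_j$, $j$ and $t_j$. By \eqref{eq:large}, $\sum_j(t_j+\Psi(t_j))|F_j|<\infty$. In particular, almost every point lies in only finitely many $F_j$. So $\varphi=\max_jt_j\chi_{F_j}$ is defined a.e., and both $\varphi$ and $\Psi(\varphi)$ are integrable. By the Borel--Cantelli lemma, $\sup_nE_{a(n)}\varphi=\infty$ a.e. Lemma \ref{lem:remez} now gives \eqref{eq:div}.
\end{proof}

To verify \eqref{eq:large} we use the following observation. Let $\psi\ge1$ be non-decreasing and unbounded with $\psi(2s)\le C\psi(s)$. Put $\Psi(t)=\sigma(t)t\psi(1+\logplus t)$ and $N(t)=\lfloor(\log t)/(2d)\rfloor$. Since $\psi(1+\log t)\le C\psi(N(t))$ for large $t$, we have
\begin{equation}\label{eq:choice}
\lim_{t\to\infty}t2^{-dN(t)}=\infty,\qquad\liminf_{t\to\infty}\frac{1+\Psi(t)/t}{\psi(N(t))}=0.
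\end{equation}
With $\psi(s)=s^\alpha$, Proposition \ref{prop:flat} immediately gives:

\begin{cor}\label{cor:flat}
Let $(\bD_n)$ be quasi-uniform and $\alpha>0$. Suppose that, for all large $N$, its set of levels contains an $N$-flat set with at least $cN^\alpha$ elements. Then $(\bD_n)$ fails on $\sigma(L)L(\logplus L)^\alpha$ for every $\sigma$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Let $\cD=\{\bD_n:n\in\bN\}$ and define $\Psi$ as above with $\psi=\ell$. Since $|\bD_n|\to0$, each member of $\cD$ has only finitely many predecessors in each direction.

We choose finite sets $\mathcal A_j\subset\cD$ inductively. Let $\mathcal X_j$ be the finite set of all $\bD\in\cD$ such that $\bD\preceq_\mu\bD'$ for some $\mu$ and some $\bD'\in\mathcal A_1\cup\dots\cup\mathcal A_{j-1}$. By \eqref{eq:choice} there are $t_j$ and $N_j=N(t_j)$ with $t_j\ge j2^{dN_j}$ and
\[
\ell(N_j)\ge\card[\mathcal X_j]+j^4\big(1+\Psi(t_j)/t_j\big).
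\]
Hence there are a grading $v^j$ of height $N_j$ and a set $\mathcal A_j\subset\cD\setminus\mathcal X_j$, with at least $j^4(1+\Psi(t_j)/t_j)$ elements, on which $v^j$ is injective and has constant coordinate sum. For $\bD\in\cD$ put
\[
u^j_\mu(\bD)=\max\big(\{0\}\cup\{v^j_\mu(\bD'):\bD'\in\mathcal A_j,\ \bD'\preceq_\mu\bD\}\big).
\]
On $\mathcal A_j$ we have $u^j=v^j$, and $u^i=0$ for $i>j$. As the sets $\mathcal A_j$ are disjoint, for each $\bD$ only finitely many $u^j(\bD)$ are non-zero.

Let $b_\mu(\bD)$ be the number of distinct knots of $\Delta_\mu$. Choose integers $L_1,L_2,\dots$ successively so that $L_j>b_\mu+\sum_{i<j}L_iu^i_\mu$ on $\mathcal A_j$ for all $\mu$, and define
\[
a_\mu(\bD)=b_\mu(\bD)+\sum_jL_ju^j_\mu(\bD).
\]
Then $a_\mu$ is non-decreasing with respect to $\preceq_\mu$, and $a_\mu(\bD_n)\to\infty$. So the dyadic sequence $(a(\bD_n))$ is subordinate to $(\bD_n)$. On $\mathcal A_j$ we have $\lfloor a_\mu/L_j\rfloor=v^j_\mu$. Thus $a$ is injective on $\mathcal A_j$, and $a(\mathcal A_j)$ is $N_j$-flat with $C_\mu=\{L_j,2L_j,\dots,N_jL_j\}$. Proposition \ref{prop:flat} completes the proof.
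\end{proof}

\section{Growth of the width}\label{sec:width}

\subsection{The two extreme classes}
The main step towards Theorem \ref{thm:main} is to show that antichains of almost maximal size contain large, almost flat pieces.

\begin{prop}\label{prop:gap}
Let $d\ge2$. If $w(N)/N^{d-1-\varepsilon}$ is unbounded for every $\varepsilon>0$, then $\cD$ is full.
\end{prop}

\begin{proof}
\textbf{Step 1: A limit measure.}
Put $\beta=(d-1)/d$ and choose $\beta_j\to\beta$ with $(d-2)/(d-1)<\beta_j<\beta$. For every $j$ there are a grading $v^j$ of some height $N_j$ and an antichain $A_j$ in its range with $\card[A_j]\ge jN_j^{d\beta_j}$. Among all products $B\subset\{1,\dots,N_j\}^d$ of non-empty integer intervals, choose $B_j$ maximizing
\[
\card[A_j\cap B]\big/\card[B]^{\beta_j}.
\]
The maximum is at least $j$. Let $s_1,\dots,s_d$ be the cardinalities of the sides of $B_j$, with minimum $s$ and maximum $S$. Since $A_j$ is an antichain and $\card[B_j]\le sS^{d-1}$,
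\[
j\card[B_j]^{\beta_j}\le\card[B_j]/S\le s^{1/(d-1)}\card[B_j]^{(d-2)/(d-1)}.
\]
Hence $s\ge j^{d-1}$.

Map $B_j$ onto $\prod_\mu\{1/s_\mu,2/s_\mu,\dots,1\}$ by increasing affine maps of the coordinates. Let $\tau_j$ be the uniform probability measure on the image of $A_j\cap B_j$. By the choice of $B_j$, every bounded open rectangle $Q$ satisfies $\tau_j(Q)\le\prod_\mu(|Q_\mu|+1/s_\mu)^{\beta_j}$. After passing to a subsequence, $\tau_j$ converges weakly to a probability measure $\tau$ with the following properties:
\begin{itemize}
\item[(a)] $\tau(Q)\le|Q|^\beta$ for every bounded open rectangle $Q$;
\item[(b)] its support contains no points $x,y$ with $x_\mu<y_\mu$ for all $\mu$.
\end{itemize}
Here (b) holds because every point of the support is a limit of points in the supports of the $\tau_j$, and these supports are antichains.

\smallskip\noindent\textbf{Step 2: A tangent plane.}
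Write points as $x=x'+t_x{\bf 1}$, where ${\bf 1}=(1,\dots,1)$ and $x'\perp{\bf 1}$. By (b), $|t_x-t_y|\le|x'-y'|_\infty$ on the support of $\tau$, so the support lies in a Lipschitz graph $\Gamma$. By (a), applied to cubes, $\tau$ is absolutely continuous with respect to Hausdorff measure $\mathcal H^{d-1}$ on $\Gamma$. Such a measure has an approximate tangent plane at $\tau$-almost every point \cite[Theorem 2.83]{AFP}. Thus there are a point $x_0$, a linear hyperplane $V$ and $\rho>0$ such that
\[
r^{1-d}\tau(x_0+r\,\cdot\,)\longrightarrow\tau_0:=\rho\,\mathcal H^{d-1}|_V\qquad(r\to0)
\]
against continuous functions of compact support. Since $d\beta=d-1$, the measure $\tau_0$ again satisfies (a), and it also inherits (b).

Let $\xi$ be a normal vector of $V$. Suppose that $\xi_\mu=0$. Stretching $(-1,1)^d$ by a factor $L$ in direction $\mu$ then multiplies its positive $\tau_0$-measure by $L$, while the bound in (a) grows only by $L^\beta$. This is impossible for large $L$. If $\xi$ had entries of both signs, then $V$ would contain a vector with all entries positive, contrary to (b). So we may assume that $\xi_\mu>0$ for all $\mu$.

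\smallskip\noindent\textbf{Step 3: Return to gradings.}
Fix $M$. The increasing maps $x_\mu\mapsto\xi_\mu x_\mu+M+1$ send $V$ onto a hyperplane containing $Y_M$. Choose first $r$ small and then $j$ large. We obtain increasing affine maps $T_1,\dots,T_d$ such that every point of $Y_M$ is within $1/3$, in the maximum norm, of a point $(T_1a_1,\dots,T_da_d)$ with $a\in A_j$. Round each $T_\mu\circ v^j_\mu$ to the nearest element of $\{1,\dots,2M+1\}$, resolving ties upwards. The result is a grading whose range contains $Y_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) We have $\card[Y_M]\ge cM^{d-1}$, since the first $d-1$ coordinates can be chosen freely within $M/(d-1)$ of $M+1$. For a full sequence, therefore, $\ell(N)\ge cN^{d-1}$, and Theorem \ref{thm:div} applies. Otherwise Proposition \ref{prop:gap} gives $w(N)\le CN^{d-1-\varepsilon}$ for some $\varepsilon\in(0,1]$, and Theorem \ref{thm:ae} applies.

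(ii) For bounded $w$ use Theorem \ref{thm:ae}. Let $w$ be unbounded and $N\ge2$. Enumerate a sufficiently large antichain in the range of a grading, and colour each pair by the signs of the coordinates of the later vector minus the earlier one. By Ramsey's theorem there are $N$ vectors all of whose pairs have the same colour. This colour has a positive entry, at $\mu$ say, and a negative entry, at $\nu$. After composing with non-decreasing maps, we obtain a grading of height $N$ for which the $i$-th vector has coordinate $i$ at $\mu$, coordinate $N+1-i$ at $\nu$, and all other coordinates equal to $1$. So $\ell(N)\ge N$, and Theorem \ref{thm:div} applies.

(iii) Apply these arguments to the set of levels. The convergence statements follow from Corollary \ref{cor:qu}. In both divergence cases we found a set $A$ of levels on which a grading $v$, of height $N$ say, is injective with constant coordinate sum, and such that every $v_\mu(A)$ is an initial interval of $\bN$. Let $C_\mu$ consist of the numbers $\min\{a_\mu:a\in A,\ v_\mu(a)=i\}$ for $i\in v_\mu(A)$. Then $\card[C_\mu\cap[1,a_\mu]]=v_\mu(a)$ on $A$. So $A$ is $N$-flat, and Corollary \ref{cor:flat} applies with exponent $d-1$ or $1$, respectively.
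\end{proof}

\subsection{An irrational exponent}
Let $D$ be the set of the six permutations of $(0,1,2)$. Put $\alpha=\log_36$ and $\theta=\alpha/3$, and note that $\theta>1/2$. Bristiel and Caputo \cite{BC} proved that the permanent of a non-negative $n\times n$ matrix is at most $\max\{1,n!/n^{n/p}\}$ times the product of the $\ell_p$-norms of its rows, for every $p\ge1$. For $n=3$ and $p=1/\theta$ this gives
\begin{equation}\label{eq:perm}
\sum_{\delta\in D}(x_{\delta_1}y_{\delta_2}z_{\delta_3})^\theta\le\Big(\sum_{i=0}^2x_i\Big)^\theta\Big(\sum_{i=0}^2y_i\Big)^\theta\Big(\sum_{i=0}^2z_i\Big)^\theta
\end{equation}
for all $x_i,y_i,z_i\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Define
\[
W_j=\Big\{\sum_{i=0}^{j-1}3^i\delta^{(i)}:\delta^{(i)}\in D\Big\},\qquad\Lambda=\bigcup_{j\ge1}(W_j+3^j{\bf 1}),
\]
and let $(\bD_n)$ enumerate $\Lambda$. The set $W_j$ has $6^j$ elements, all with the same coordinate sum. So $W_j+3^j{\bf 1}$ is $3^j$-flat with $C_\mu=\{3^j,\dots,2\cdot3^j-1\}$, and Corollary \ref{cor:flat} gives the divergence statement. By Theorem \ref{thm:ae} it remains to show that $w(N)\le CN^\alpha$.

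\smallskip\noindent\textbf{Step 1: A tree.}
Elements of $\Lambda$ that belong to different $j$ are comparable. It therefore suffices to consider non-decreasing maps $v_\mu:\{0,\dots,3^j-1\}\to\{1,\dots,N\}$ and a set $A\subset W_j$ that $v=(v_1,v_2,v_3)$ maps injectively onto an antichain. Then
\begin{equation}\label{eq:two}
\text{any two coordinates of $v(a)$ determine $a\in A$.}
\end{equation}
A \emph{node} is a cube in $\{0,\dots,3^j-1\}^3$ obtained by fixing some number of leading ternary digit vectors, all from $D$. Every node that is not a single point has six children, which cover its part of $W_j$. For a node $Q$ put
\[
n_\mu(Q)=\card[v_\mu(Q_\mu)]-1,\qquad\pi(Q)=n_1(Q)n_2(Q)n_3(Q).
\]
The numbers of jumps of $v_\mu$ inside the three thirds of $Q_\mu$ add up to at most $n_\mu(Q)$. By \eqref{eq:perm}, the sum of $\pi^\theta$ over the children of $Q$ is at most $\pi(Q)^\theta$. By iteration, the sum of $\pi^\theta$ over any family of disjoint nodes is at most $N^{3\theta}=N^\alpha$.

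If $\pi$ vanishes at the root, then $\card[A]\le N$ by \eqref{eq:two}. Otherwise, assign each $a\in A$ to the smallest node containing it with $\pi\ge1$. For an integer $r\ge0$, consider the nodes with $2^r\le\pi<2^{r+1}$. The maximal ones are disjoint, so there are at most $2^{-r\theta}N^\alpha$ of them. Fix a maximal one, $Q$. Every node of this class inside $Q$ has $n_\mu>n_\mu(Q)/2$ for all $\mu$, so there is at most one in each generation. These nodes form a path $Q=Q^0\supset Q^1\supset\dots\supset Q^m$. We claim that at most $C\pi(Q)^{1/2}$ points are assigned to the path. As $\theta>1/2$, this gives
\[
\card[A]\le C\sum_{r\ge0}2^{-r\theta}N^\alpha2^{r/2}\le CN^\alpha.
\]

\smallskip\noindent\textbf{Step 2: Points on a path.}
Assume by symmetry that $n_3(Q)$ is the largest of the numbers $n_\mu(Q)$, and let $n$ be their sum. By \eqref{eq:two}, $Q$ contains at most $4n_1(Q)n_2(Q)$ points of $A$. It suffices to prove the second bound $Cn\le3Cn_3(Q)$ for the number of points assigned to the path, since the claim then follows by taking the geometric mean.

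A point assigned to $Q^i$ lies in a child $Q'$ with $n_\mu(Q')=0$ for some $\mu$. By \eqref{eq:two}, such a child contains at most $1+n_\nu(Q')$ points of $A$, for either $\nu\ne\mu$. In particular, at most $6(1+n)$ points are assigned to $Q^m$. For $i<m$ put
\[
e_i=\sum_\nu\big(n_\nu(Q^i)-n_\nu(Q^{i+1})\big),\qquad\text{so that}\quad\sum_ie_i\le n.
\]
Distinct permutations differ in at least two places. Hence $Q'_\nu\cap Q^{i+1}_\nu=\emptyset$ for at least two directions $\nu$, and $n_\nu(Q')\le e_i$ for these. One of them differs from $\mu$. So if $e_i\ge1$, at most $5(1+e_i)\le10e_i$ points are assigned to $Q^i$.

The indices with $e_i=0$ form at most $n+1$ runs of consecutive integers. Consider a run $i_0\le i<i_1$. Each $v_\nu$ takes the same values on $Q^{i_0}_\nu$ as on $Q^{i_1}_\nu$. Being monotone, it takes at most two values on $Q^{i_0}_\nu\setminus Q^{i_1}_\nu$. A point assigned to the run has at least two coordinates in these difference sets. By \eqref{eq:two} there are at most $3\cdot4=12$ such points. Adding the three contributions gives the bound $Cn$.
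\end{proof}

\section{Final remarks and open problems}\label{sec:final}

Subordinate sequences cannot be omitted from Theorem \ref{thm:main}(i) and (ii). If $\bD_n$ has $p_n$ equal intervals in each direction, where $p_n$ is the $n$-th prime, then there are no refinement relations and the sequence is full. Its levels can be chosen to form a chain, however, so convergence holds on $L_1$ by Corollary \ref{cor:qu}.

Our proofs also apply to differentiation of integrals. Given a dyadic sequence $(a(n))$, consider all rectangles in the cube with side lengths $2^{-a_1(n)},\dots,2^{-a_d(n)}$, in arbitrary position. The interior of each lies in a $2$-block of $a(n)$ with at most $2^d$ times its measure, so Proposition \ref{prop:blocks} bounds the associated maximal operator. The functions of Proposition \ref{prop:flat} have unbounded averages over these rectangles at almost every point. D'Aniello and Moonens \cite{DM} record two questions on translation invariant bases of rectangles: when is the $L(\logplus L)^{d-1}$ estimate sharp, and must a sharp exponent be an integer? For the second see also \cite[Conjecture 1]{HS}. For the bases just described, fullness answers the first question. The basis obtained from Theorem \ref{thm:irr} answers the second in the negative.

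Theorems \ref{thm:ae} and \ref{thm:div} identify the optimal class of a refinement pattern whenever $w\le C\ell$. This covers all patterns for $d=2$, the full patterns and those of bounded width in every dimension, and the example of Theorem \ref{thm:irr}. In general we know only \eqref{eq:wl}, and we have not been able to settle the following question.

\begin{problem}
Let $d\ge3$ and let $(\bD_n)$ have unbounded width $w$. Is there, for every $\sigma$, a subordinate sequence that fails on $\sigma(L)Lw(\log L)$?
\end{problem}

\end{document}
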